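\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\len}{\operatorname{length}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\begin{document}
\title{A Short Proof of the Discriminant Formula for Chebyshev Radical Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\ell^n$ be the $n$-th iterate of the Chebyshev polynomial of odd prime degree $\ell$, and let $K$ be generated by a root of an irreducible polynomial $T_\ell^n(x)-t$ with $t\in\bbz$. Gassert computed the discriminant of $K$ by the Montes algorithm. We give a short proof that uses no Newton polygons and no formula for the coefficients of $T_\ell^n$. At $\ell$ we split off one Eisenstein factor and induct. All other primes, including $2$, are treated at once by passing to a quadratic extension of $K$. We also recover Gassert's monogenicity criterion and his generators for the ring of integers.
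\end{abstract}

\maketitle

\section{Introduction}
If a number field $K=\bbq(\theta)$ is given by a root of a monic irreducible polynomial $\Phi\in\bbz[x]$, then its discriminant $\Delta(K)$ and the discriminant $D(\Phi)$ of the polynomial are related by
\begin{equation}\label{eq:index}
D(\Phi)=\ind(\Phi)^2\,\Delta(K),\qquad \ind(\Phi):=[\cO_K:\bbz[\theta]].
\end{equation}
The work in finding $\Delta(K)$ therefore lies in finding the index. Gassert \cite{Gassert} carried this out for \emph{Chebyshev radical extensions}, where $\Phi$ is a shifted iterate of the Chebyshev polynomial $T_\ell$ (see section \ref{sec:prelim}).

\begin{notation}
Fix an odd prime $\ell$ and $n\ge1$, and put $N=\ell^n=2m+1$. Let $t$ be an integer such that $\Phi(x)=T_\ell^n(x)-t$ is irreducible, the exponent denoting iteration. Let $\theta$ be a root of $\Phi$ and $K=\bbq(\theta)$. Irreducibility forces $t\ne\pm2$, so $F=\bbq(\sqrt{t^2-4})$ is a quadratic field. Let $d$ be its discriminant, and define $c\ge1$, $s$ and $E$ by
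\[
t^2-4=c^2d,\qquad s=\min\{n,\ \nu_\ell(\Phi(t))-1\},\qquad E=\sum_{j=1}^{s}\ell^{n-j},
\]
where $\nu_p$ denotes the $p$-adic valuation.
\end{notation}

Our aim is a short proof of Gassert's theorem, in the following form: \emph{if $t\not\equiv\pm2\pmod{\ell^2}$, then}
\begin{equation}\label{eq:main}
\ind(\Phi)=\ell^{E}c^{\,m}\qquad\text{\emph{and}}\qquad \Delta(K)=\ell^{\,nN-2E}(-d)^{m}.
\end{equation}
This is the content of \cite[Corollaries 5.9, 6.2 and 6.3]{Gassert}, except that we do not need the further hypothesis $t\not\equiv2\pmod4$ made there. (We use the numbering of the first arXiv version of \cite{Gassert}. Remark \ref{rem:compare} compares the formulas.)

The proof in \cite{Gassert} rests on the theorem of the index of Gu\`ardia, Montes and Nart \cite{GMN}. The Newton polygon at $\ell$ is found by expanding $\Phi$ about $t$ and evaluating sums of products of binomial coefficients with the theorems of Kummer and Lucas. The other primes require polygons attached to lifts of the factors of $\Phi$ modulo $p$. K\"onig, Smith and Wolske \cite{KSW} have since derived the criterion for $\ind(\Phi)=1$ from a general test in terms of critical points, which decides whether a prime divides the index but does not give its multiplicity. For pure fields, Jakhar, Khanduja and Sangwan \cite{JKS} obtain an exponent of the same shape as $E$ from Ore's theorem on Newton polygons. We know of no earlier proof of \eqref{eq:main} that avoids polygons.

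Our proof has two independent steps. In section \ref{sec:ell} we show that $\Phi$ is either Eisenstein at $\ell$ after a shift, or is the product over $\bbz_\ell$ of such a polynomial and $T_\ell^{n-1}(x)-b$ for some $b$. Each splitting contributes one term of $E$ (Theorem \ref{th:ell}). In section \ref{sec:p} we write $\theta=z+z^{-1}$ and find that, away from $\ell$, the group $\cO_K/\bbz[\theta]$ consists of $m$ copies of a group of order $c$ (Theorem \ref{th:p}). Formula \eqref{eq:main} follows (Corollary \ref{cor:disc}). Beyond basic facts on traces and integral closures, the only tools are Hensel's lemma and the maximality of Eisenstein orders. Sections \ref{sec:mono} and \ref{sec:basis} deduce Gassert's results on monogenicity and on generators of $\cO_K$.

Both steps adapt classical ideas. Factoring $x^{\ell^n}-a$ over $\bbq_\ell$ by extracting $\ell$-th roots of $a$ is a familiar way to study pure fields; compare \cite{Velez,Viviani}. The substitution $\theta=z+z^{-1}$ goes back to de Moivre, and the use of traces to bound denominators in a radical extension is standard.

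\section{Preliminaries: The difference quotient of $T_\ell$}\label{sec:prelim}
For $k\ge1$, the Chebyshev polynomials $T_k$ and $U_{k-1}$ are the monic polynomials in $\bbz[x]$ determined by
\[
T_k(z+z^{-1})=z^k+z^{-k},\qquad U_{k-1}(z+z^{-1})=\frac{z^k-z^{-k}}{z-z^{-1}}.
\]
These identities give $T_\ell^n=T_N$, $T_N(\pm2)=\pm2$ and $T_k'=kU_{k-1}$. As $z^\ell\pm z^{-\ell}\equiv(z\pm z^{-1})^\ell \pmod\ell$, they also give
\begin{equation}\label{eq:frob}
T_\ell(x)\equiv x^\ell,\qquad U_{\ell-1}(x)\equiv(x^2-4)^{(\ell-1)/2}\pmod\ell .
\end{equation}
The critical points of $T_N$ are $2\cos(k\pi/N)$ for $1\le k\le 2m$, with critical values $2(-1)^k$. Hence we have the known identity in $t$
\begin{equation}\label{eq:polydisc}
D(T_N-t)=(-1)^mN^N\prod_{k=1}^{2m}\bigl(2(-1)^k-t\bigr)=N^N(4-t^2)^m .
\end{equation}

By \eqref{eq:frob}, there is a polynomial $h\in\bbz[x,y]$ such that
\begin{equation}\label{eq:g}
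g(x,y):=\frac{T_\ell(x)-T_\ell(y)}{x-y}=(x-y)^{\ell-1}+\ell\,h(x,y).
\end{equation}
Setting $y=x$ shows that $h(x,x)=U_{\ell-1}(x)$.

\begin{notation}
For $a\in\bbz_\ell$, put $v(a)=\nu_\ell(T_\ell(a)-a)$. By \eqref{eq:frob}, $1\le v(a)\le\infty$.
\end{notation}

The next lemma plays the part of \cite[Proposition 3.4 and Lemma 5.7]{Gassert}.

\begin{lem}\label{lem:g}
Let $a,b\in\bbz_\ell$ with $a\equiv b\pmod\ell$.
\begin{enumerate}
\item We have $\nu_\ell(g(a,b))\ge1$, with equality if $a\not\equiv\pm2\pmod\ell$.
\item We have $\nu_\ell(T_\ell^n(a)-a)=v(a)$ for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\ell-1\ge2$, equation \eqref{eq:g} gives $g(a,b)\equiv\ell\,U_{\ell-1}(a)\pmod{\ell^2}$, and the first part follows from \eqref{eq:frob}. Consequently, in the sum $T_\ell^n(a)-a=\sum_{i=0}^{n-1}\bigl(T_\ell^{i+1}(a)-T_\ell^i(a)\bigr)$, each term after the first is divisible by $\ell$ times its predecessor. This proves the second part.
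\end{proof}

\section{Index calculations: The prime $\ell$}\label{sec:ell}
For the induction we need the index of a possibly reducible polynomial over $\bbz_\ell$.

\begin{defn}
Let $P\in\bbz_\ell[x]$ be monic without repeated roots. Put $A_P=\bbz_\ell[x]/(P)$, and let $\tilde A_P$ be the integral closure of $\bbz_\ell$ in $\bbq_\ell[x]/(P)$. We write $\ind_\ell(P)$ for the length of the $\bbz_\ell$-module $\tilde A_P/A_P$.
\end{defn}

Since $\tilde A_\Phi=\cO_K\otimes\bbz_\ell$ \cite[Ch.~II, \S3]{Serre}, we have $\ind_\ell(\Phi)=\nu_\ell(\ind(\Phi))$. We use two standard facts. First, if $P(x+a)$ is Eisenstein for some $a\in\bbz_\ell$, then $A_P$ is a discrete valuation ring \cite[Ch.~I, \S6]{Serre}, so $\ind_\ell(P)=0$. Second, if $P=GH$ with $G,H\in\bbz_\ell[x]$ monic, then
\begin{equation}\label{eq:product}
\ind_\ell(P)=\ind_\ell(G)+\ind_\ell(H)+\len\bigl(\bbz_\ell[x]/(G,H)\bigr).
\end{equation}
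Indeed, $A_P\subset A_G\times A_H\subset\tilde A_G\times\tilde A_H=\tilde A_P$, and subtracting the two coordinates identifies $(A_G\times A_H)/A_P$ with $\bbz_\ell[x]/(G,H)$.

In the next theorem $t$ is allowed to be an $\ell$-adic integer. The polynomial has no repeated roots, by \eqref{eq:polydisc}.

\begin{thm}\label{th:ell}
For all $n\ge0$ and all $t\in\bbz_\ell$ with $t\not\equiv\pm2\pmod{\ell^2}$,
\[
\ind_\ell\bigl(T_\ell^n(x)-t\bigr)=\sum_{j=1}^{\min\{n,\,v(t)-1\}}\ell^{n-j}.
\]
\end{thm}

\begin{proof}
We induct on $n$. Both sides vanish for $n=0$, so let $n\ge1$ and $P(x)=T_\ell^n(x)-t$. By \eqref{eq:frob}, $P\equiv(x-t)^{\ell^n}\pmod\ell$, and by Lemma \ref{lem:g}, $\nu_\ell(P(t))=v(t)$. If $v(t)=1$, then $P(x+t)$ is Eisenstein and again both sides vanish.

Suppose that $v(t)\ge2$. Then $t\not\equiv\pm2\pmod\ell$, as otherwise Lemma \ref{lem:g} would give $t\equiv T_\ell(t)\equiv T_\ell(\pm2)=\pm2\pmod{\ell^2}$. Thus $h(t,t)=U_{\ell-1}(t)$ is a unit, and the polynomial
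\[
\frac{T_\ell(t+\ell y)-t}{\ell^2}=\frac{T_\ell(t)-t}{\ell^2}+y\,h(t+\ell y,t)+\ell^{\ell-2}y^\ell\ \in\ \bbz_\ell[y]
\]
has degree exactly one modulo $\ell$. By Hensel's lemma it has a root in $\bbz_\ell$. So $t=T_\ell(b)$ for some $b\in\bbz_\ell$ with $b\equiv t\pmod\ell$. From $T_\ell(t)-t=g(t,b)\,(T_\ell(b)-b)$ and Lemma \ref{lem:g} we get $v(b)=v(t)-1$.

Now $P=GH$, where
\[
G(x)=g\bigl(T_\ell^{n-1}(x),b\bigr),\qquad H(x)=T_\ell^{n-1}(x)-b .
\]
As a monic factor of $P$, the polynomial $G$ is a power of $x-t$ modulo $\ell$, and $\nu_\ell(G(t))=1$ by Lemma \ref{lem:g}. Hence $G(x+t)$ is Eisenstein. Modulo $H$, the polynomial $G$ reduces to the constant $g(b,b)$, which also has valuation $1$. Hence $\bbz_\ell[x]/(G,H)=\bbz_\ell[x]/(\ell,H)$ has length $\deg H=\ell^{n-1}$, and \eqref{eq:product} becomes
\[
\ind_\ell\bigl(T_\ell^n(x)-t\bigr)=\ell^{n-1}+\ind_\ell\bigl(T_\ell^{n-1}(x)-b\bigr).
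\]
The induction hypothesis applies to $b$ and supplies the terms of the sum with $j\ge2$.
\end{proof}

\begin{example}
Take $\ell=n=3$ and $t=451251$, so that $v(t)=6$. The proof splits off factors of degrees $18$, $6$ and $2$, and leaves a linear factor. Thus $\ind_3(\Phi)=9+3+1=13$, in agreement with \cite[Example 5.11]{Gassert}.
\end{example}

\section{Index calculations: The remaining primes}\label{sec:p}
We return to the notation of the introduction. No congruence condition on $t$ is needed for the following theorem.

\begin{thm}\label{th:p}
There is an order $R$ of $K$ containing $\bbz[\theta]$ such that $[R:\bbz[\theta]]=c^m$ and $N\cO_K\subset R$. In particular, $\ind(\Phi)=\ell^ec^m$ for some integer $e\ge0$.
\end{thm}

\begin{proof}
Let $z$ be a root of $x^2-\theta x+1$, and put $\alpha=z^N$ and $L=\bbq(z)$. Then $\alpha+\alpha^{-1}=t$, so $F=\bbq(\alpha)$, and $\alpha$ is a unit of the order $\bbz[\alpha]$, which has discriminant $t^2-4$ and hence index $c$ in $\cO_F$. The field $L$ contains $K$ and $F$, whose degrees are coprime, and $[L:K]\le2$. So $[L:K]=2$, and $x^N-\alpha$ is the minimal polynomial of $z$ over $F$. Every $\xi\in L$ is therefore uniquely of the form
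\[
\xi=\sum_{i=-m}^{m}a_iz^i,\qquad a_i\in F.
\]
The nontrivial automorphism of $L/K$ inverts $z$ and $\alpha$, so it induces the conjugation $a\mapsto\bar a$ of $F$. Thus $\xi\in K$ exactly when $a_{-i}=\bar a_i$ for all $i$, and $\xi\mapsto(a_0,a_1,\dots,a_m)$ identifies the additive group $K$ with $\bbq\oplus F^m$.

Let $A$ be $\bbz[\alpha]$ or $\cO_F$. As $z$ is a unit of $A[z]$, the powers $z^{-m},\dots,z^m$ form an $A$-basis of $A[z]$. So $K\cap A[z]$ is identified with $\bbz\oplus A^m$. For $A=\bbz[\alpha]$ we have $A[z]=\bbz[z,z^{-1}]=\bbz[\theta]\oplus\bbz[\theta]z$, which meets $K$ in $\bbz[\theta]$. Setting $R=K\cap\cO_F[z]$, we conclude that
\[
R/\bbz[\theta]\cong\bigl(\cO_F/\bbz[\alpha]\bigr)^m,
\]
a group of order $c^m$.

Finally, $\tr_{L/F}(z^k)=0$ for $0<|k|<N$. If $\xi\in\cO_K$, it follows that $Na_i=\tr_{L/F}(\xi z^{-i})\in\cO_F$ for all $i$, so $N\xi\in R$.
\end{proof}

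\begin{cor}\label{cor:disc}
If $t\not\equiv\pm2\pmod{\ell^2}$, then $\ind(\Phi)=\ell^Ec^m$ and $\Delta(K)=\ell^{\,nN-2E}(-d)^m$.
\end{cor}

\begin{proof}
The prime $\ell$ divides at most one of $t\pm2$, so $\ell^2\nmid t^2-4$ and $\ell\nmid c$. Hence $e=\ind_\ell(\Phi)$. This equals $E$ by Theorem \ref{th:ell}, because $v(t)=\nu_\ell(\Phi(t))$ by Lemma \ref{lem:g}. The discriminant is then given by \eqref{eq:index} and \eqref{eq:polydisc}.
\end{proof}

\begin{remark}\label{rem:compare}
For an odd prime $p\ne\ell$, Theorem \ref{th:p} gives $\nu_p(\ind(\Phi))=m\lfloor\nu_p(t^2-4)/2\rfloor$, which is \cite[Corollary 6.2]{Gassert}. Let $B$ be the square-free part of $t^2-4$. In the first arXiv version, \cite[Corollary 6.3]{Gassert} has $|B|^m$ in place of $(-d)^m$. For odd $t$ we have $d=B$, and the formulas agree up to sign. For $4\mid t$ we have $d=4B$, and the formula printed there also needs a factor $4^m$.
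\end{remark}

\begin{example}
Let $\ell=3$ and $n=1$. For $t=4$ we have $c=1$, $d=12$ and $E=0$, so $\Delta(K)=D(\Phi)=-324$. For $t=6$, a value excluded in \cite[Corollary 6.3]{Gassert}, we have $c=2$, $d=8$ and $E=0$, so $\Delta(K)=-216$.
\end{example}

\section{Monogenicity}\label{sec:mono}
We can now read off \cite[Theorem 3.5]{Gassert}, without Dedekind's criterion.

\begin{cor}
A prime $p\ne\ell$ divides $\ind(\Phi)$ exactly when $t\equiv\pm2\pmod{p^2}$, and $\ell$ divides $\ind(\Phi)$ exactly when $T_\ell(t)\equiv t\pmod{\ell^2}$. Hence $\cO_K=\bbz[\theta]$ if and only if $T_\ell(t)\not\equiv t\pmod{\ell^2}$ and the integers $t-2$ and $t+2$ are square-free.
\end{cor}

\begin{proof}
A prime $p$ divides $c$ if and only if $(t^2-4)/p^2$ is an integer congruent to $0$ or $1$ modulo $4$. For odd $p$ this says that $p^2\mid t^2-4$, and for $p=2$ it says that $t/2$ is an odd integer. In both cases the condition is $t\equiv\pm2\pmod{p^2}$. Theorem \ref{th:p} now settles the primes $p\neq\ell$. If $t\equiv\pm2\pmod{\ell^2}$, it also gives $\ell\mid\ind(\Phi)$, and in this case $T_\ell(t)\equiv t\pmod{\ell^2}$. For all other $t$, Theorem \ref{th:ell} shows that $\ell\mid\ind(\Phi)$ exactly when $v(t)\ge2$.
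\end{proof}

\section{Integral basis}\label{sec:basis}
With the index known, generators for $\cO_K$ only have to be shown integral and counted. Fix an integer $a\equiv t\pmod\ell$, and put
\[
\Phi(x)=\sum_{i=0}^Nb_i(x-a)^i,\qquad q_k(x)=\sum_{i=k}^Nb_i(x-a)^{i-k},\qquad
\eta_j=\frac{q_{\ell^{n-j}}(\theta)}{\ell^j}\quad(0\le j\le s).
\]
Then $\eta_0=1$, and $\eta_1,\dots,\eta_s$ are the generators in \cite[Proposition 7.2]{Gassert}. We check their integrality by the usual device of writing such a quotient in two ways; compare \cite{EMN}.

\begin{lem}
Each $\eta_j$ lies in $\cO_K$.
\end{lem}

\begin{proof}
Since $\Phi'=NU_{N-1}$, we have $N\mid ib_i$, so $\nu_\ell(b_i)\ge n-\nu_\ell(i)$ for $i\ge1$. Applying the first part of Lemma \ref{lem:g} $n$ times gives $b_0=\Phi(a)\equiv\Phi(t)\pmod{\ell^{n+1}}$, so $\nu_\ell(b_0)\ge s+1$. Put $k=\ell^{n-j}$ and $\rho=\theta-a$, and let $w$ be any extension of $\nu_\ell$ to $K$. We must show that
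\[
q_k(\theta)=\sum_{i\ge k}b_i\rho^{\,i-k}=-\sum_{i<k}b_i\rho^{\,i-k}
\]
has valuation at least $j$. If $w(\rho)\le1/k$, this holds for each term of the second sum, because $\nu_\ell(b_i)\ge j+1$ for $i<k$. If $w(\rho)>1/k$, each term of the first sum has valuation at least $j-\nu_\ell(i/k)+(i/k-1)$. This is at least $j$: either $\nu_\ell(i/k)\le0$, or $i/k$ is a positive integer and so exceeds its valuation.
\end{proof}

\begin{prop}
Suppose that $t\not\equiv\pm2\pmod{\ell^2}$. For $1\le k\le N$, let $j(k)$ be the largest $j\le s$ with $k\le\ell^{n-j}$, and put $\omega_k=\theta^{\,\ell^{n-j(k)}-k}\,\eta_{j(k)}$. With $R$ as in Theorem \ref{th:p},
\[
\cO_K=R+\bbz\omega_1+\dots+\bbz\omega_N .
\]
If $t-2$ and $t+2$ are square-free, then $\omega_1,\dots,\omega_N$ is an integral basis, and $\cO_K=\bbz[\theta,\eta_1,\dots,\eta_s]$.
\end{prop}

\begin{proof}
The algebraic integer $\omega_k$ is a polynomial in $\theta$ of degree $N-k$ with leading coefficient $\ell^{-j(k)}$. For $1\le j\le s$, exactly $\ell^{n-j}$ values of $k$ have $j(k)\ge j$, so $\sum_kj(k)=E$. Therefore $M=\sum_k\bbz\omega_k$ has index $\ell^{-E}\ind(\Phi)=c^m$ in $\cO_K$. This is prime to $[\cO_K:R]=\ell^E$, so $\cO_K=R+M$. If $t-2$ and $t+2$ are square-free, then $c=1$, as we saw in section \ref{sec:mono}, and $\cO_K=M$.
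\end{proof}

\begin{example}
For $\Phi(x)=x^3-3x-9$ we have $c=1$, $d=77$ and $s=E=1$, so $\Delta(K)=-231$. With $a=0$ we obtain the integral basis $1$, $\theta$, $\eta_1=(\theta^2-3)/3$. As a check, $\eta_1$ is a root of $x^3+x^2-3$, which has discriminant $-231$.
\end{example}

\end{document}
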